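# Half-braid relations and the Hecke module of involutions

Claude

*Autonomous unpublished manuscript*

## Introduction and statement of results

**0.1.** Let $(W,S)$ be a Coxeter system, with length function $l$ and Bruhat order $\le$, and put $\mathbf I=\{w\in W;\ w^2=1\}$. When $W$ is a Weyl group, Lusztig and Vogan [LV1] attached to $\mathbf I$ a Hecke algebra module with a bar operator and a canonical basis. This paper gives a short proof of their main results, Theorems 0.2 and 0.3 below. The proof works for every Coxeter group and uses no geometry.

Put $\mathcal A=\mathbf Z[u,u^{-1}]$. Let $\mathfrak H$ be the $\mathcal A$-algebra generated by elements $T_s$ ($s\in S$), subject to the braid relations and to $(T_s+1)(T_s-u^2)=0$. (It is called $\mathfrak H'$ in [LV1].) It has the usual basis $(T_x)_{x\in W}$ and the ring involution $h\mapsto\bar h$ with $\bar u=u^{-1}$, $\overline{T_s}=T_s^{-1}$; see [KL].

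Let $M$ be the free $\mathcal A$-module on symbols $a_w$ ($w\in\mathbf I$). An additive map $f:M\to M$ is called *semilinear* if $f(u\mu)=u^{-1}f(\mu)$ for all $\mu\in M$.

**Theorem 0.2.** (a) *$M$ has an $\mathfrak H$-module structure in which, for $s\in S$ and $w\in\mathbf I$,*

$$
(T_s+1)a_w=\begin{cases}
(u+1)(a_w+a_{sw})&\text{if } sw=ws>w,\\
(u^2-u)(a_w+a_{sw})&\text{if } sw=ws<w,\\
a_w+a_{sws}&\text{if } sw\ne ws>w,\\
u^2(a_w+a_{sws})&\text{if } sw\ne ws<w.
\end{cases}
$$

(b) *Exactly one semilinear map $\mu\mapsto\bar\mu$ of $M$ fixes $a_1$ and satisfies $\overline{(T_s+1)\mu}=u^{-2}(T_s+1)\bar\mu$ for all $s,\mu$. This map is an involution, and $\overline{h\mu}=\bar h\bar\mu$ for $h\in\mathfrak H$. Moreover $\overline{a_w}=\sum_{y\in\mathbf I;\,y\le w}r_{y,w}a_y$, with $r_{y,w}\in\mathcal A$ and $r_{w,w}=u^{-l(w)}$.*

Now adjoin $v$ with $v^2=u$, put $\underline M=\mathbf Z[v,v^{-1}]\otimes_{\mathcal A}M$, and extend the bar operator by $\overline{v^n\mu}=v^{-n}\bar\mu$.

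**Theorem 0.3.** (a) *Given $w\in\mathbf I$, there is exactly one family of polynomials $P^\sigma_{y,w}\in\mathbf Z[u]$ ($y\in\mathbf I$, $y\le w$) such that $P^\sigma_{w,w}=1$, $\deg P^\sigma_{y,w}\le(l(w)-l(y)-1)/2$ for $y<w$, and the element*

$$A_w=v^{-l(w)}\sum_{y\in\mathbf I;\,y\le w}P^\sigma_{y,w}a_y$$

*is fixed by the bar operator.*

(b) *$(A_w)_{w\in\mathbf I}$ is a basis of $\underline M$ over $\mathbf Z[v,v^{-1}]$.*

**0.4.** In [LV1], part (a) of Theorem 0.2 is obtained by counting points of flag varieties over finite fields. The remaining statements are obtained from $l$-adic sheaves, which also give a geometric meaning to $P^\sigma_{y,w}$; that interpretation is not considered here. A description by Soergel bimodules is given in [LV2].

The simplest earlier proof that I know is Lusztig's [L], which is elementary and covers all Coxeter groups. Most of its work goes into the braid relations. The double cosets of a dihedral subgroup are sorted into seven types, and for each type the corresponding piece of $M$ is identified with a left ideal of the dihedral Hecke algebra. For four of the types this requires a separate explicit generator and a direct computation [L, 2.7–2.10]. Alvis [A] builds on these results to classify a larger family of modules.

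The proof in §1 needs neither the list of types nor the left ideals. It rests on two observations.

- The kernel of the braid commutator is stable under both generators. So the braid relation has to be tested only on those $a_b$ for which both generators raise the length of $b$.
- The braid commutator is a Chebyshev polynomial times the difference of the two generators. In the only delicate case, two increasing chains from $b$ meet after about half the braid length, and the resulting relation is a factor of that polynomial.

Several ingredients are borrowed. The Chebyshev formula 1.3(a) appears in Hahn's work on $W$-graphs [Ha]. Statement 1.5(a) is a form of Kilmoyer's lemma on double cosets, which is also used in [L, 1.1]. The chains in 1.5 and 1.6 occur in [L, 1.4], and their meeting in 1.6 is known as a *half-braid relation* in the theory of involution words [HZ], [HMP], [M]. The formula for the bar operator in §2 is Lusztig's [L, 0.2(b)], and §3 is the usual Kazhdan–Lusztig induction. All of these are proved below.

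**0.5.** We call $s\in S$ an *ascent* of $x\in W$ if $sx>x$, and a *descent* otherwise. For $K\subset S$, let $W_K$ be the subgroup generated by $K$. Inversion preserves $l$ and $\le$, and Bruhat intervals are finite. We also use the following textbook facts ([Hu, 7.2], [BB, 2.4.4, 2.2.7]) and their mirror images.

(a) If $r,r'\in S$, $l(rx)=l(xr')$ and $l(rxr')=l(x)$, then $rx=xr'$.

(b) If $d$ has no descent in $K$, then $l(xd)=l(x)+l(d)$ for all $x\in W_K$.

(c) If $s$ is a descent of $z$ and $x\le z$, then $sx\le z$.

## Contents

1. Proof of Theorem 0.2(a).
2. Proof of Theorem 0.2(b).
3. Proof of Theorem 0.3.
4. Twisted involutions.

## 1. Proof of Theorem 0.2(a)

**1.1.** Let $s\in S$ and $w\in\mathbf I$. If $sw=ws$, put $s\bullet w=sw$ and $\delta(s,w)=1$. Otherwise put $s\bullet w=sws$ and $\delta(s,w)=0$. Then $s\bullet w\in\mathbf I$ and $s\bullet(s\bullet w)=w$. Since $l(sw)=l(ws)$, 0.5(a) gives

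$$l(s\bullet w)=l(w)\pm(2-\delta(s,w)),$$

with the plus sign exactly when $s$ is an ascent of $w$. Thus $\mathbf I$ is partitioned into pairs $w<s\bullet w$, and $s$ is an ascent of the smaller member only.

Define $\mathcal A$-linear operators $T_s$ on $M$ by the formulas in 0.2(a). The operator $T_s+1$ sends $a_w$ and $a_{s\bullet w}$ to multiples of $a_w+a_{s\bullet w}$, and the two multipliers add up to $u^2+1$. Hence $(T_s+1)^2=(u^2+1)(T_s+1)$, which is the quadratic relation. In particular $T_s$ is invertible.

If $s$ is an ascent of $w$ and $\delta=\delta(s,w)$, the definition reads

$$(T_s-\delta u)a_w=(1+\delta u)a_{s\bullet w}.\tag{a}$$

As $M$ is torsion-free, this has the following consequence.

(b) *Let $f:M\to M$ be $\mathcal A$-linear or semilinear, with kernel stable under $T_s$. If $s$ is an ascent of $w$ and $f(a_w)=0$, then $f(a_{s\bullet w})=0$.*

**1.2.** It remains to prove the braid relations. Fix $s\ne t$ in $S$ such that $st$ has finite order $m$, and put $K=\{s,t\}$. For $r\in K$ put $\tau_r=u^{-1}T_r$. Then $\tau_r-\tau_r^{-1}=\xi$, where $\xi=u-u^{-1}$. For an ascent $r\in K$ of $w$, 1.1(a) becomes

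$$(\tau_r-\delta)a_w=(u^{-1}+\delta)a_{r\bullet w},\qquad\delta=\delta(r,w).\tag{a}$$

For $j\ge0$ consider the alternating products of $j$ factors

$$X_j=\cdots\tau_s\tau_t\tau_s,\qquad Y_j=\cdots\tau_t\tau_s\tau_t,$$

and put $B_j=X_j-Y_j$. Our task is to show that $B_m=0$. Put

$$N=\tau_s+\tau_t^{-1}=\tau_t+\tau_s^{-1}.$$

Define $p_j\in\mathbf Z[x]$ by $p_0=0$, $p_1=1$, $p_{j+1}=xp_j-p_{j-1}$. Since $p_j(2\cos\phi)=\sin j\phi/\sin\phi$, we have for $k\ge1$

$$p_{2k}=p_k\,(p_{k+1}-p_{k-1}),\qquad p_{2k-1}=(p_k+p_{k-1})(p_k-p_{k-1}).\tag{b}$$

**Lemma 1.3.** (a) *$B_j=p_j(N)B_1$ for all $j\ge0$.*

(b) *The kernel of $B_j$ is stable under $\tau_s$ and $\tau_t$.*

We have $B_0=0$. For $j\ge1$, let $\tau_r$ and $\tau_{r'}$ be the leftmost factors of $X_j$ and $Y_j$. Then

$$NX_j=(\tau_{r'}+\tau_r^{-1})X_j=X_{j+1}+X_{j-1},$$

and likewise for $Y_j$. So $B_{j+1}=NB_j-B_{j-1}$, which proves (a). Next, using $\tau_s^2=1+\xi\tau_s$, we get

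$$B_j\tau_s=Y_{j-1}+\xi X_j-X_{j+1}=\tau_{r'}^{-1}Y_j-(\tau_{r'}-\xi)X_j=-\tau_{r'}^{-1}B_j.$$

This identity, together with the one obtained by exchanging $s$ and $t$, proves (b).

**1.4.** We prove $B_ma_b=0$ for $b\in\mathbf I$ by induction on $l(b)$. If $b$ has a descent $r\in K$, then $r$ is an ascent of the shorter element $r\bullet b$, and we conclude by 1.3(b) and 1.1(b).

So assume that $b$ has no descent in $K$. By 0.5(b),

$$l(xb)=l(bx)=l(b)+l(x)\quad\text{for }x\in W_K.\tag{a}$$

Put $J=K\cap bKb$; this set is stable under conjugation by $b$. We treat $J\ne K$ in 1.5 and $J=K$ in 1.6.

**1.5.** Suppose that $J\ne K$. Exchanging $s$ and $t$ if necessary, we may assume that $J\subset\{s\}$. Put $\delta=\delta(s,b)$. Then $J=\{s\}$ if $\delta=1$, and $J=\emptyset$ if $\delta=0$. We first prove:

(a) *If $x\in W_K$ has no descent in $J$, then $l(x'bx)=l(x')+l(b)+l(x)$ for all $x'\in W_K$.*

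By 0.5(b) and 1.4(a), it suffices to see that $bx$ has no descent in $K$. Take a shortest counterexample $x$, and let $r'\in K$ be a descent of $bx$. We have $x\neq1$, so $x=x_1r$ with $r\in K$ and $x_1<x$. The element $x_1$ has no descent in $J$, so $r'$ is an ascent of $bx_1$. Now 0.5(a) gives $r'bx_1=bx_1r=bx$. Hence $\rho=br'b=xx_1^{-1}$ lies in $W_K$. From $b\rho=r'b$ and 1.4(a) we get $l(\rho)=1$, so $\rho\in J$. But $\rho x=x_1<x$. This contradiction proves (a).

Let $y=\cdots tst$ ($m-1$ factors). Then $l(ys)=m$, and $s$ is not a descent of $y^{-1}$. Apply (a) to $y\cdot b\cdot y^{-1}$, and also to $ys\cdot b\cdot y^{-1}$ if $\delta=1$, or to $ys\cdot b\cdot sy^{-1}$ if $\delta=0$. We obtain

$$l(ycy^{-1})=l(c)+2(m-1)\quad\text{for }c\in\{b,\ s\bullet b\}.$$

So each of the $m-1$ conjugations leading from $c$ to $ycy^{-1}$ raises the length by $2$, and 1.2(a) gives

$$Y_{m-1}a_c=u^{1-m}a_{ycy^{-1}}\quad\text{for }c\in\{b,\ s\bullet b\}.$$

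Let $\tau_r$ be the leftmost factor of $Y_m$. The braid relation in $W$ says that $r=ysy^{-1}$. Therefore $b'=yby^{-1}$ satisfies $\delta(r,b')=\delta$ and $r\bullet b'=y(s\bullet b)y^{-1}$. The latter element is longer than $b'$, so $r$ is an ascent of $b'$. Using 1.2(a) twice, we find

$$(\tau_r-\delta)Y_{m-1}a_b=u^{1-m}(u^{-1}+\delta)a_{r\bullet b'}=Y_{m-1}(\tau_s-\delta)a_b.$$

The terms $\delta Y_{m-1}a_b$ cancel, leaving $Y_ma_b=X_ma_b$.

**1.6.** Suppose that $J=K$, so that $W_Kb=bW_K$. Let $w_K$ be the longest element of $W_K$. By 1.4(a), $z=w_Kb$ is the only element of $W_Kb$ having both $s$ and $t$ as descents, and $l(z)=l(b)+m$.

Let $r_1,r_2,\dots$ be the sequence $s,t,s,t,\dots$. Put

$$c_0=b,\qquad c_j=r_j\bullet c_{j-1}\in W_Kb,\qquad\delta_j=\delta(r_j,c_{j-1}).$$

Until $z$ is reached, $r_j$ is an ascent of $c_{j-1}$. For $j=1$ this is our assumption on $b$. For $j>1$ it holds because, inductively, $r_{j-1}$ is a descent of $c_{j-1}\ne z$. The coset is finite, so we obtain a chain

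$$b=c_0<c_1<\dots<c_k=z.$$

If $1<j\le k$ and $\delta_j=1$, then $c_j=r_jc_{j-1}=c_{j-1}r_j$ has both $r_j$ and $r_{j-1}$ as descents, so $j=k$. Thus only $\delta:=\delta_1$ and $\delta':=\delta_k$ can be nonzero. If $k=1$ they are both zero, since then $2-\delta_1=m\ge2$. Adding up the increments of length gives

$$m=2k-\delta-\delta'.\tag{a}$$

Applying 1.2(a) along the chain gives

$$(\tau_{r_k}-\delta_k)\cdots(\tau_{r_1}-\delta_1)a_b=\gamma a_z,\qquad\gamma=\prod_{j=1}^k(u^{-1}+\delta_j).$$

After expansion this reads

$$(X_k-\delta'X_{k-1}-\delta Y_{k-1}+\delta\delta'Y_{k-2})a_b=\gamma a_z.\tag{b}$$

(When $k=1$, terms with the coefficient $\delta\delta'=0$ are omitted.)

Now start the chain with $t$ instead of $s$. Conjugation by $b$ permutes $K$, so $b$ commutes with $s$ if and only if it commutes with $t$. Hence $\delta$ is unchanged. By (a), $\delta'$ and $k$ are then unchanged as well, and so is $\gamma$. Thus (b) also holds with $X$ and $Y$ exchanged. Subtracting the two equations and using 1.3(a), we get

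$$p(N)B_1a_b=0,\qquad p=p_k+(\delta-\delta')p_{k-1}-\delta\delta'p_{k-2}.$$

The possibilities are as follows.

| $(\delta,\delta')$ | $(0,0)$ | $(1,0)$ | $(0,1)$ | $(1,1)$ |
|---|---|---|---|---|
| $m$ | $2k$ | $2k-1$ | $2k-1$ | $2(k-1)$ |
| $p$ | $p_k$ | $p_k+p_{k-1}$ | $p_k-p_{k-1}$ | $p_k-p_{k-2}$ |

By 1.2(b), $p$ divides $p_m$ in every column. Therefore $B_ma_b=p_m(N)B_1a_b=0$. This proves Theorem 0.2(a).

## 2. Proof of Theorem 0.2(b)

**2.1.** Following [L], define a semilinear map of $M$ by

$$\overline{a_w}=(-1)^{l(w)}T_w^{-1}a_w.$$

It fixes $a_1$. We claim that for $s\in S$ and $\mu\in M$,

$$\overline{T_s\mu}=T_s^{-1}\bar\mu.\tag{a}$$

The map $f(\mu)=\overline{T_s\mu}-T_s^{-1}\bar\mu$ is semilinear, and the quadratic relation gives $f(T_s\mu)=-u^{-2}T_sf(\mu)$. By 1.1(b), it therefore suffices to check that $f(a_w)=0$ when $s$ is an ascent of $w$. By 1.1(a), this is the equation

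$$(1+\delta u^{-1})\,\overline{a_{s\bullet w}}=(T_s^{-1}-\delta u^{-1})\,\overline{a_w},\qquad\delta=\delta(s,w).\tag{b}$$

If $\delta=0$, then $T_{sws}^{-1}a_{sws}=T_s^{-1}T_w^{-1}T_s^{-1}a_{sws}=T_s^{-1}T_w^{-1}a_w$, which gives (b).

If $\delta=1$, then $T_{sw}=T_sT_w=T_wT_s$, and 1.1(a) can be written as

$$(1+u^{-1})T_s^{-1}a_{sw}=(u^{-1}-T_s^{-1})a_w.$$

Applying $(-1)^{l(w)+1}T_w^{-1}$ to both sides gives (b).

**2.2.** Since $T_s^{-1}+1=u^{-2}(T_s+1)$, equation 2.1(a) is equivalent to the condition in 0.2(b). It implies $\overline{h\mu}=\bar h\bar\mu$, because the $T_s$ generate $\mathfrak H$.

Consider the difference of two maps satisfying the conditions of 0.2(b), or the $\mathfrak H$-linear map $\mu\mapsto\bar{\bar\mu}-\mu$. In both cases the kernel contains $a_1$ and is stable under every $T_s$. By 1.1(b) and induction on length, the kernel is all of $M$. So the bar operator is unique and is an involution.

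**2.3.** Put $\tilde a_w=u^{l(w)}\overline{a_w}$. The last assertion of 0.2(b) follows from the sharper statement

$$\tilde a_w=\sum_{y\in\mathbf I;\,y\le w}R_{y,w}a_y,\qquad R_{y,w}\in\mathbf Z[u],\quad R_{w,w}=1.\tag{a}$$

This is clear for $w=1$. Assume it for $w$, and let $s$ be an ascent of $w$. Multiplying 2.1(b) by $u^{l(w)+2}$ gives

$$(1+\delta u)\tilde a_{s\bullet w}=(T_s+1-u^2-\delta u)\tilde a_w.$$

The right side is a $\mathbf Z[u]$-linear combination of elements $a_y$ and $a_{s\bullet y}$ with $y\le w$. All these indices are $\le s\bullet w$, by 0.5(c) and its mirror image. The element $a_{s\bullet w}$ arises only from $y=w$, with coefficient $1+\delta u$. Finally, a Laurent polynomial whose product with $1+\delta u$ lies in $\mathbf Z[u]$ lies itself in $\mathbf Z[u]$.

So (a) holds for $s\bullet w$, and by induction it holds throughout $\mathbf I$. Theorem 0.2 is proved.

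## 3. Proof of Theorem 0.3

**3.1.** In this section all indices lie in $\mathbf I$. Fix $w$, and consider the involution $\mu\mapsto\mu^\dagger=u^{l(w)}\bar\mu$ of $M$. The element $v^{-l(w)}\mu$ is fixed by the bar operator exactly when $\mu^\dagger=\mu$. For $\mu=\sum_{y\le w}P_ya_y$, this means by 2.3(a) that for every $y\le w$,

$$P_y-u^{l(w)-l(y)}\overline{P_y}=Q_y,\qquad\text{where }Q_y=\sum_{y<z\le w}u^{l(w)-l(z)}\overline{P_z}\,R_{y,z}.\tag{a}$$

The equation for $y=w$ is satisfied by $P_w=1$. We solve the others by descending induction.

Let $y<w$ and $d=l(w)-l(y)$. Assume that the $P_z\in\mathbf Z[u]$ with $y<z\le w$ have been determined, and that they satisfy (a) and the degree bounds. These bounds and 2.3(a) show that $Q_y\in\mathbf Z[u]$. Put

$$\mu_1=\sum_{y<z\le w}P_za_z,\qquad\nu=\mu_1^\dagger-\mu_1.$$

The coefficient of $a_z$ in $\nu$ is $0$ for $z>y$, and is $Q_y$ for $z=y$. Comparing coefficients of $a_y$ in the identity $\nu^\dagger=-\nu$ gives $u^d\overline{Q_y}=-Q_y$. Thus $Q_y=\sum_{i=0}^dq_iu^i$ with $q_{d-i}=-q_i$.

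It follows that (a) has exactly one solution in $\mathbf Z[u]$ of degree at most $(d-1)/2$, namely $P_y=\sum_{i<d/2}q_iu^i$. This proves existence and uniqueness in 0.3(a), with $P^\sigma_{y,w}=P_y$.

**3.2.** The matrix expressing the $A_w$ in terms of the $a_y$ is triangular for $\le$, and its diagonal entries $v^{-l(w)}$ are units. Bruhat intervals are finite, so 0.3(b) follows.

## 4. Twisted involutions

**4.1.** Let $*$ be an automorphism of $(W,S)$ with square $1$. Theorems 0.2 and 0.3 also hold with $\mathbf I$ replaced by $\mathbf I_*=\{w\in W;\ w^*=w^{-1}\}$ and with $ws$, $sws$ replaced by $ws^*$, $sws^*$ (see [LV1, §7] and [L]). The proof above covers this version after a change of notation.

Form $W\rtimes\langle\theta\rangle$, where $\theta$ has order $2$ and $\theta x\theta=x^*$. Transport $l$ and $\le$ to the coset $W\theta$ by $x\mapsto x\theta$. The facts in 0.5 remain true on this coset. The map $w\mapsto w\theta$ identifies $\mathbf I_*$ with the set of involutions in $W\theta$, and $sw=ws^*$ means that $s$ commutes with $w\theta$. With $\mathbf I$ replaced by this set, §1 applies word for word.

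For §2, define an $\mathcal A$-linear operator $T_\theta$ by $T_\theta a_w=a_{\theta w\theta}$, and put $T_{x\theta}=T_xT_\theta$. The formulas in 0.2(a) show that $T_\theta T_s=T_{s^*}T_\theta$. Hence $T_{sw}=T_sT_w$ and $T_{ws}=T_wT_s$ for $w\in W\theta$ whenever the length increases. These are the only properties of the invertible operators $T_w$ used in 2.1. So §2 and §3 apply as well, with $a_\theta$ in the role of $a_1$.
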